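\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sxc}{sxc}
\renewcommand{\subset}{\subseteq}
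\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bil}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sa}{semi-algebraic}
\newcommand{\todfn}[1]{\textit{#1}}

\title{Lifting Spectral Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric convex condition on the eigenvalues of a symmetric $n\times n$ matrix can be turned into a semidefinite program by a construction of Ben-Tal and Nemirovski, at the cost of an additional linear matrix inequality of size about $2n^2$. We prove that this cost is optimal up to a constant factor. More precisely, the semidefinite extension complexity of the Schur--Horn cone is $\Theta(n^2)$, and there is a symmetric polytope with a linear lift of size $O(n\log n)$ whose spectral set only has semidefinite lifts of size $\Omega(n^2)$. No symmetry of the lift is assumed. The individual fibers of the Schur--Horn cone behave differently: we show that every Schur--Horn orbitope has a lift of size $O(n^{7/4})$.
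\end{abstract}

\maketitle

\section{Introduction}

In \cite[Section 4.2]{BN01} Ben-Tal and Nemirovski explain how to optimize over convex sets of matrices that are defined through eigenvalues. Let $C\subset\R^n$ be convex and symmetric, i.e.\ invariant under permutations of the coordinates. Its spectral set is
\[
\Lambda(C)=\{X\in\Sym^n\colon \lambda(X)\in C\}
\]
where $\lambda(X)$ is the vector of eigenvalues of the real symmetric matrix $X$. If $C$ is the projection of a spectrahedron of size $r$, their construction writes $\Lambda(C)$ as the projection of a spectrahedron of size $r+O(n^2)$. The quadratic term does not depend on $C$. It comes from bounding the sum of the $k$ largest eigenvalues for every $k$ separately, each time with two new $n\times n$ blocks.

Later Saunderson and Parrilo \cite{SP15} phrased this construction in terms of one universal object, the Schur--Horn cone. It consists of all pairs $(X,y)$ such that $y$ is sorted and majorizes $\lambda(X)$. Its fibers over the vectors $y$ are the Schur--Horn orbitopes of Sanyal, Sottile and Sturmfels \cite{SSS11}, which are the spectral sets of permutahedra. Sanyal and Saunderson \cite{SS20} studied spectral sets of polyhedra in general. They obtained lifts of size $r+2n^2-2n-2$ and showed that descriptions without projection may need size $n!$.

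This leaves open whether the quadratic term is necessary once projections are allowed. For vectors it is not. Bounding the sum of the $k$ largest coordinates for every $k$ also takes about $2n^2$ inequalities, but Goemans \cite{Go15} and Kaibel and Pashkovich \cite{KP11} reduced this number to $O(n\log n)$ by means of sorting networks. For matrices, we are not aware of any earlier superlinear lower bound. The general bounds in terms of dimensions \cite{GPT13,LS26} or of the degree of the boundary \cite{FS18} are at best linear in $n$ for the Schur--Horn cone. We refer to \cite{FGPST22} for a survey of such obstructions.

In this paper we settle the question. We show that the smallest semidefinite lift of the Schur--Horn cone has size between $(n-1)(n-3)/12$ and $2n^2$ (Theorem~\ref{thm:cone}), so sorting networks have no counterpart for eigenvalues. Bypassing the Schur--Horn cone does not help in general either. We give an explicit symmetric polytope with a linear lift of size $O(n\log n)$ whose spectral set needs size $\Omega(n^2)$, and a unitarily invariant norm with the same behavior (Theorem~\ref{thm:polytope}).

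For the proof we differentiate a factorization of the slack function along the variety of complete flags. The first derivatives form a tensor with four factors. The commutation relations of triangular matrices bound the ranks of two of its flattenings, and a rank inequality from quantum information theory, conjectured in \cite{CHLW14} and proved by Song, Chen, Sun and Hu \cite{SCSH23}, then bounds the third one.

One might expect the fibers of the Schur--Horn cone to be as hard to lift as the cone itself. This is not the case. Every Schur--Horn orbitope has a lift of size $O(n^{7/4})$ (Theorem~\ref{thm:orbitope}). To our knowledge the earlier lifts for $n$ distinct eigenvalues all have quadratic size, for example $n^2-1$ if the eigenvalues are equally spaced \cite[Section 5]{SS20}. We do not determine the optimal size for a single orbitope.

The paper is organized as follows. Section~\ref{sec:lifts} collects what we need about lifts and spectral sets. In Section~\ref{sec:flags} we prove Theorem~\ref{thm:main}, from which all our lower bounds follow. We apply it to the Schur--Horn cone in Section~\ref{sec:cone} and to spectral polytopes in Section~\ref{sec:polytopes}. The lifts of orbitopes are constructed in Section~\ref{sec:orbitopes}.

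\section{Introduction to semidefinite lifts}
\label{sec:lifts}

We write $\Sym^N$ for the space of real symmetric $N\times N$ matrices and $\Sym^N_+$ for the cone of positive semidefinite (psd) ones. The norm of a matrix is always the Frobenius norm, and $[n]=\{1,\dots,n\}$.

\begin{dfn}
A \todfn{lift of size $N$} of a convex set $C\subset\R^d$ is a representation
\[
C=\pi(\{z\in\R^m\colon M(z)\succeq 0\})
\]
with affine maps $\pi\colon\R^m\to\R^d$ and $M\colon\R^m\to\Sym^N$. The lift is \todfn{linear} if all matrices $M(z)$ are diagonal. The \todfn{semidefinite extension complexity} $\sxc(C)$ is the smallest size of a lift of $C$.
\end{dfn}

Affine equations can be imposed without changing the size, and the sizes of several matrix inequalities add up. The next lemma is a \sa\ form of the factorization theorem of Gouveia, Parrilo and Thomas \cite{GPT13}.

\begin{lem}
\label{lem:factorization}
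Let $C\neq\varnothing$ have a lift of size $N$. Let $(x_\xi)_\xi$ be a \sa\ family of points of $C$, and let $(\ell_\eta)_\eta$ be a \sa\ family of affine functions, each of which has minimum $0$ on $C$. Then there are \sa\ maps $A,B$ with values in $\Sym^N_+$ such that
\[
\ell_\eta(x_\xi)=\tr(B(\eta)A(\xi))\quad\text{for all }\xi,\eta.
\]
\end{lem}
\begin{proof}
After replacing $\R^m$ by the affine hull of $\{z\colon M(z)\succeq0\}$, this set has an interior point $z_0$. For $z$ near $z_0$ the matrices $M(z)$ and $M(2z_0-z)$ are psd with sum $2M(z_0)$, hence $\im M(z)\subset\im M(z_0)$. As $M$ is affine, this inclusion holds for all $z$. Thus $M$ is a strictly feasible pencil on the subspace $\im M(z_0)$. By strong duality, for every $\eta$ there exists $B\succeq0$ with $\ell_\eta(\pi(z))=\tr(BM(z))$ for all $z$. For every $\xi$ there exists $z$ with $\pi(z)=x_\xi$ and $A:=M(z)\succeq0$. Both conditions are \sa, so $A$ and $B$ can be chosen to depend \sa ally on $\xi$ and $\eta$ \cite[Chapter 6]{vdD98}.
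\end{proof}

Let $\R^n_\downarrow$ be the cone of vectors with $y_1\ge\dots\ge y_n$. For $X\in\Sym^n$ we order the eigenvalues such that $\lambda(X)\in\R^n_\downarrow$, and we put $s_k(X)=\lambda_1(X)+\dots+\lambda_k(X)$. We identify the Grassmannian $\Gr_k$ with the set of orthogonal projections of rank $k$ in $\Sym^n$. Recall Ky Fan's formula and the trace inequality (see \cite{Bh97})
\begin{equation}
\label{eq:kyfan}
s_k(X)=\max_{P\in\Gr_k}\tr(PX),\qquad \tr(XY)\le\bil{\lambda(X)}{\lambda(Y)}.
\end{equation}

\begin{dfn}
The \todfn{Schur--Horn cone} is
\[
\SH_n=\Big\{(X,y)\in\Sym^n\times\R^n_\downarrow\colon \tr X=\sum_{i=1}^n y_i,\ \ s_k(X)\le\sum_{i=1}^k y_i\text{ for all }k\in[n-1]\Big\}.
\]
For $y\in\R^n_\downarrow$ the fiber $\oo(y)=\{X\colon (X,y)\in\SH_n\}$ is the \todfn{Schur--Horn orbitope} of $y$.
\end{dfn}

The orbitope $\oo(y)$ is the convex hull of all $X$ with $\lambda(X)=y$ \cite[Section 3]{SSS11}. For a symmetric convex set $C\subset\R^n$ we therefore have
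\begin{equation}
\label{eq:spectral}
\Lambda(C)=\{X\colon (X,y)\in\SH_n\text{ for some }y\in C\}.
\end{equation}

\begin{prop}[{\cite[Section 4.2, 18c]{BN01}}]
\label{prop:bn}
Let $k\in[n-1]$. Then $s_k(X)\le b$ if and only if there are $Z\in\Sym^n$ and $z\in\R$ with
\[
Z\succeq0,\quad Z-X+zI\succeq0,\quad b-kz-\tr Z\ge0.
\]
\end{prop}

\begin{cor}[{cf.\ \cite[Section 4]{SS20}}]
\label{cor:upper}
We have $\sxc(\SH_n)\le2n^2$. For every symmetric convex set $C\subset\R^n$ we have $\sxc(\Lambda(C))\le\sxc(C)+2n^2$.
\end{cor}
\begin{proof}
Proposition~\ref{prop:bn} and the $n-1$ inequalities defining $\R^n_\downarrow$ give a lift of $\SH_n$ of size $(n-1)(2n+2)$. The second claim follows from \eqref{eq:spectral}.
\end{proof}

\section{Factorizations along flags}
\label{sec:flags}

All our lower bounds come from one function on pairs of subspaces. Fix $K\subset[n-1]$ and let $\Gr_K=\bigcup_{k\in K}\Gr_k$. For $P,Q\in\Gr_K$ we define
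\[
\delta(P,Q)=\min(\rk P,\rk Q)-\tr(PQ).
\]
This function vanishes whenever one of the two images contains the other. If the ranks agree, then $\delta(P,Q)=\frac12\norm{P-Q}^2$.

\begin{dfn}
A \todfn{factorization of $\delta$ on $\Gr_K$ of size $N$} is a pair of \sa\ maps $A,B\colon\Gr_K\to\Sym^N_+$ with $\delta(P,Q)=\tr(B(P)A(Q))$ for all $P,Q\in\Gr_K$.
\end{dfn}

\begin{example}
We have $\delta(P,Q)=\tr(P(I-Q))$ if $\rk P\le\rk Q$, and $\delta(P,Q)=\tr((I-P)Q)$ otherwise. Reserve one diagonal block of size $2n$ for every $k\in K$. Let $B(P)$ be $P\oplus(I-P)$ in the block $k=\rk P$ and zero elsewhere. Let the $k$-th block of $A(Q)$ be $(I-Q)\oplus0$ if $k\le\rk Q$, and $0\oplus Q$ otherwise. This is a factorization of size $2n|K|$.
\end{example}

The rest of this section is devoted to the following theorem. It says that for ranks in the middle range the example can only be improved by a constant factor.

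\begin{thm}
\label{thm:main}
If $\delta$ has a factorization on $\Gr_K$ of size $N$, then
\[
N\ge\frac13\sum_{t\in K}\sqrt{(t-1)(n-t-1)}.
\]
For $K=[n-1]$ this gives $N\ge(n-1)(n-3)/12$.
\end{thm}

Fix a factorization $A,B$ of size $N$. As in Scheiderer's work on spectrahedral shadows \cite{Sc18}, we first pass to a generic point where everything can be differentiated. For $g\in\gl_n(\R)$ let $F_k(g)\in\Gr_k$ be the projection onto the span of the first $k$ columns of $g$. The map $F_k$ is smooth and open, being an orbit map of a transitive action. On a dense open subset of $\Gr_k$ the \sa\ maps $A$ and $B$ are $C^2$ and their values have locally constant rank \cite[Chapter 7]{vdD98}. The preimage of this subset under $F_k$ is dense and open. Hence there is a non-empty open set $\Omega\subset\gl_n(\R)$ on which all maps $A\circ F_k$ and $B\circ F_k$ ($k\in K$) are $C^2$ with values of constant rank. The square root is smooth on psd matrices of a fixed rank, so
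\[
\alpha_k=(A\circ F_k)^{1/2},\qquad \beta_k=(B\circ F_k)^{1/2}
\]
are $C^2$ maps $\Omega\to\Sym^N$. They satisfy
\begin{equation}
\label{eq:norm}
\norm{\beta_k(g)\alpha_l(h)}^2=\delta(F_k(g),F_l(h))\qquad(g,h\in\Omega,\ k,l\in K).
\end{equation}
For $k\in[n-1]$ not in $K$ we put $\alpha_k=\beta_k=0$. Since the subspaces of a flag are nested,
\begin{equation}
\label{eq:zero}
\beta_k\alpha_l=0\quad\text{on $\Omega$ for all }k,l\in[n-1].
\end{equation}

For $1\le i<j\le n$ consider the vector field
\[
(\partial_{ij}f)(g)=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}f\big(g(I+\tau e_je_i^T)\big).
\]
Its flow adds a multiple of column $j$ to column $i$. This leaves $F_k$ unchanged if $k<i$ or $k\ge j$, so
\begin{equation}
\label{eq:support}
\partial_{ij}\alpha_k=\partial_{ij}\beta_k=0\quad\text{on $\Omega$ unless }i\le k<j.
\end{equation}
The vector fields are left invariant, so their brackets are given by commutators of matrices. For $i<s\le t<j$ we get
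\begin{equation}
\label{eq:bracket}
[\partial_{is},\partial_{tj}]=\begin{cases}-\partial_{ij}&\text{if }s=t,\\0&\text{if }s<t.\end{cases}
\end{equation}

\begin{lem}
\label{lem:second_order}
Let $i<s\le t<j$. Put $\epsilon=1$ if $s=t$ and $\epsilon=0$ if $s<t$.
\begin{enumerate}
\item If $k<s$ and $l\ge t$, then $(\partial_{is}\beta_k)(\partial_{tj}\alpha_l)=\epsilon\,\beta_k\,\partial_{ij}\alpha_l$.
\item If $l<s$ and $k\ge t$, then $(\partial_{tj}\beta_k)(\partial_{is}\alpha_l)=-\epsilon\,\beta_k\,\partial_{ij}\alpha_l$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): By \eqref{eq:support} we have $\partial_{tj}\beta_k=0$ and $\partial_{is}\alpha_l=0$ on $\Omega$. Applying $\partial_{tj}$ to \eqref{eq:zero} thus gives $\beta_k\,\partial_{tj}\alpha_l=0$ on $\Omega$. We now apply $\partial_{is}$ and use \eqref{eq:bracket}:
\[
(\partial_{is}\beta_k)(\partial_{tj}\alpha_l)=-\beta_k\,\partial_{is}\partial_{tj}\alpha_l=-\beta_k\,[\partial_{is},\partial_{tj}]\alpha_l=\epsilon\,\beta_k\,\partial_{ij}\alpha_l.
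\]

(2): The same computation, starting from $\alpha_l\beta_k=0$, gives $(\partial_{is}\alpha_l)(\partial_{tj}\beta_k)=\epsilon\,\alpha_l\,\partial_{ij}\beta_k$. Transpose this and use $(\partial_{ij}\beta_k)\alpha_l=-\beta_k\,\partial_{ij}\alpha_l$, which follows from \eqref{eq:zero}.
\end{proof}

From now on all maps and their derivatives are evaluated at a fixed point $g_0\in\Omega$, unless another argument is shown. Define subspaces of $\R^N$ by
\[
U_k=\im\beta_k,\qquad V_l=\im\alpha_l,\qquad U=\sum_kU_k,\qquad V=\sum_lV_l.
\]
We write $U_{<t}=\sum_{k<t}U_k$, and similarly $U_{\ge t}$, $V_{>t}$ and so on. By \eqref{eq:zero} the spaces $U$ and $V$ are orthogonal, hence $\dim U+\dim V\le N$.

\begin{lem}
\label{lem:forms}
For all $i<j$ there is a bilinear form $\varphi_{ij}\colon U\times V\to\R$ with
\[
\varphi_{ij}(\beta_kx,\alpha_ly)=x^T\beta_k(\partial_{ij}\alpha_l)y\qquad(k,l\in[n-1],\ x,y\in\R^N).
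\]
For every $t\in K$ the restrictions of the forms $\varphi_{ij}$ with $i\le t<j$ to $U_t\times V_t$ are linearly independent.
\end{lem}
\begin{proof}
Let $u=\sum_k\beta_kx_k$ and $v=\sum_l\alpha_ly_l$. Differentiating \eqref{eq:zero} shows
\[
\sum_{k,l}x_k^T\beta_k(\partial_{ij}\alpha_l)y_l=u^T\sum_l(\partial_{ij}\alpha_l)y_l=-\Big(\sum_k(\partial_{ij}\beta_k)x_k\Big)^Tv.
\]
The second expression does not depend on how $u$ is decomposed, and the third does not depend on how $v$ is decomposed. So the common value defines $\varphi_{ij}(u,v)$.

Now let $w=\sum_{i\le t<j}w_{ij}e_je_i^T\neq0$ and $g_\tau=g_0(I+\tau w)$. Denote by $\dot F$ the derivative of $F_t(g_\tau)$ at $\tau=0$. By \eqref{eq:norm} we have $\norm{\beta_t(g_0)\alpha_t(g_\tau)}^2=\frac12\norm{F_t(g_\tau)-F_t(g_0)}^2$. Dividing by $\tau^2$ and letting $\tau\to0$ gives
\[
\Big\lVert\sum_{i\le t<j}w_{ij}\,\beta_t\,\partial_{ij}\alpha_t\Big\rVert^2=\frac12\norm{\dot F}^2.
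\]
It remains to see that $\dot F\neq0$. Choose $i\le t$ with $we_i\neq0$. Differentiating $F_t(g_\tau)g_\tau e_i=g_\tau e_i$ yields $\dot Fg_0e_i=(I-F_t(g_0))g_0we_i$. This is non-zero because $g_0we_i$ is a non-zero combination of the last $n-t$ columns of $g_0$.
\end{proof}

The forms $\varphi_{ij}$ make up a tensor with four factors, which can be flattened into a matrix in three balanced ways.

\begin{dfn}
Let $U'\subset U$ and $V'\subset V$ be subspaces, and let $\mathcal I,\mathcal J\subset[n]$ with $i<j$ for all $i\in\mathcal I$, $j\in\mathcal J$. We write $\rho(U',V',\mathcal I,\mathcal J)$ and $\rho^*(U',V',\mathcal I,\mathcal J)$ for the ranks of the bilinear forms
\begin{align*}
(U')^{\mathcal I}\times(V')^{\mathcal J}&\to\R,& ((u_i)_i,(v_j)_j)&\mapsto\sum_{i,j}\varphi_{ij}(u_i,v_j),\\
(U')^{\mathcal J}\times(V')^{\mathcal I}&\to\R,& ((u_j)_j,(v_i)_i)&\mapsto\sum_{i,j}\varphi_{ij}(u_j,v_i),
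\end{align*}
respectively. Moreover, $d(U',V',\mathcal I,\mathcal J)$ is the dimension of the span of the restrictions $\varphi_{ij}|_{U'\times V'}$ with $i\in\mathcal I$, $j\in\mathcal J$.
\end{dfn}

None of these numbers increases when one of the four arguments is made smaller. They are related by the following result, which was conjectured in \cite{CHLW14}.

\begin{thm}[{Song, Chen, Sun, Hu \cite{SCSH23}}]
\label{thm:rank_inequality}
Let $T\in W_1\otimes W_2\otimes W_3\otimes W_4$, where the $W_a$ are finite-dimensional complex vector spaces. Let $r_{ab}$ be the rank of $T$ as a matrix with the factors $W_a,W_b$ on one side and the two remaining factors on the other. Then $r_{23}\le r_{12}\,r_{13}$.
\end{thm}

In \cite{SCSH23} the numbers $r_{ab}$ appear as ranks of reduced density matrices. The rank of a matrix does not change under field extension, so the theorem also holds over $\R$. Taking for $W_1,\dots,W_4$ the duals of $U',\R^{\mathcal I},\R^{\mathcal J},V'$, we obtain
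\begin{equation}
\label{eq:rank_inequality}
d(U',V',\mathcal I,\mathcal J)\le\rho(U',V',\mathcal I,\mathcal J)\cdot\rho^*(U',V',\mathcal I,\mathcal J).
\end{equation}

\begin{prop}
\label{prop:triangular}
For $2\le t\le n-1$ let $\mathcal I_t=\{1,\dots,t-1\}$, $\mathcal J_t=\{t+1,\dots,n\}$ and
\[
p_t=\rho(U_{<t},V_{\ge t},\mathcal I_t,\mathcal J_t),\qquad q_t=\rho^*(U_{\ge t},V_{<t},\mathcal I_t,\mathcal J_t).
\]
Then $\sum_tp_t\le N$ and $\sum_tq_t\le N$.
\end{prop}
\begin{proof}
The rank of a bilinear form is preserved by pulling back along surjective maps. We use $(x_k)_{k<t}\mapsto\sum_k\beta_kx_k$ and $(y_l)_{l\ge t}\mapsto\sum_l\alpha_ly_l$. It follows that $p_t$ is the rank of the matrix with blocks $\beta_k\,\partial_{ij}\alpha_l$, whose block rows are indexed by the pairs $(i,k)$ with $i,k<t$, and whose block columns are indexed by the pairs $(j,l)$ with $j>t$, $l\ge t$.

Let $Y_s$ be the matrix with $N$ columns obtained by stacking all $\partial_{is}\beta_k$ with $i,k<s$. Let $Z_t$ be the matrix with $N$ rows obtained by placing all $\partial_{tj}\alpha_l$ with $j>t$, $l\ge t$ side by side. By Lemma~\ref{lem:second_order}(1) we have $Y_sZ_t=0$ for $s<t$ and $\rk(Y_tZ_t)=p_t$. Therefore the product
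\[
\begin{pmatrix}Y_2\\ \vdots\\ Y_{n-1}\end{pmatrix}\begin{pmatrix}Z_2&\cdots&Z_{n-1}\end{pmatrix}
\]
is block triangular and has rank at least $\sum_tp_t$. As it factors through $\R^N$, its rank is at most $N$.

In the same way, $q_t$ is the rank of the matrix with blocks $\beta_k\,\partial_{ij}\alpha_l$, block rows $(j,k)$ with $j>t$, $k\ge t$, and block columns $(i,l)$ with $i,l<t$. Let $Y_t'$ be the stack of all $\partial_{tj}\beta_k$ with $j>t$, $k\ge t$, and let $Z_s'$ consist of all $\partial_{is}\alpha_l$ with $i,l<s$ side by side. By Lemma~\ref{lem:second_order}(2) we have $Y_t'Z_s'=0$ for $s<t$ and $\rk(Y_t'Z_t')=q_t$, and we conclude as before.
\end{proof}

Lemma~\ref{lem:forms} gives information about $U_t\times V_t$, whereas we need to compare the indices below $t$ with those above $t$. The next lemma shows that on average little is lost in doing so.

\begin{lem}
\label{lem:shared}
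For $t\in[n-1]$ let $U_t^\circ=U_t\cap U_{<t}\cap U_{>t}$ and $V_t^\circ=V_t\cap V_{<t}\cap V_{>t}$. Put $b_t=\dim U_t/U_t^\circ$ and $a_t=\dim V_t/V_t^\circ$. Then $\sum_t(a_t+b_t)\le2N$.
\end{lem}
\begin{proof}
The space $U_t^\circ$ is the kernel of the natural map $U_t\to U_{\le t}/U_{<t}\oplus U_{\ge t}/U_{>t}$. The dimensions of each of the two summands add up to $\dim U$ when summed over $t$. Hence $\sum_tb_t\le2\dim U$, and likewise $\sum_ta_t\le2\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The terms with $t=1$ and $t=n-1$ are zero. So let $t\in K$ with $2\le t\le n-2$, and put $\mathcal I=\mathcal I_t$, $\mathcal J=\mathcal J_{t+1}$. Then also $\mathcal I\subset\mathcal I_{t+1}$ and $\mathcal J\subset\mathcal J_t$. We omit these two sets from the notation. Lemma~\ref{lem:forms} gives
\[
d(U_t,V_t)=|\mathcal I|\,|\mathcal J|=(t-1)(n-t-1).
\]
A bilinear form on $U_t\times V_t$ that vanishes on $U_t\times V_t^\circ$ and on $U_t^\circ\times V_t$ comes from a form on $U_t/U_t^\circ\times V_t/V_t^\circ$. Thus
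\[
d(U_t,V_t)\le d(U_t,V_t^\circ)+d(U_t^\circ,V_t)+a_tb_t.
\]
The product $U_t\times V_t^\circ$ lies in both $U_{<t+1}\times V_{\ge t+1}$ and $U_{\ge t}\times V_{<t}$. Hence $\rho(U_t,V_t^\circ)\le p_{t+1}$ and $\rho^*(U_t,V_t^\circ)\le q_t$. The product $U_t^\circ\times V_t$ lies in both $U_{<t}\times V_{\ge t}$ and $U_{\ge t+1}\times V_{<t+1}$. Hence $\rho(U_t^\circ,V_t)\le p_t$ and $\rho^*(U_t^\circ,V_t)\le q_{t+1}$. With \eqref{eq:rank_inequality} we arrive at
\[
(t-1)(n-t-1)\le p_{t+1}q_t+p_tq_{t+1}+a_tb_t.
\]
Taking square roots and using $\sqrt{xy}\le(x+y)/2$ for each of the three products shows
\[
\sqrt{(t-1)(n-t-1)}\le\frac12\,(p_t+p_{t+1}+q_t+q_{t+1}+a_t+b_t).
\]
By Proposition~\ref{prop:triangular} and Lemma~\ref{lem:shared} the right-hand sides sum to at most $3N$.

Finally, if $K=[n-1]$, then
\[
3N\ge\sum_{t=1}^{n-1}\min(t-1,n-t-1)=\Big\lfloor\frac{(n-2)^2}4\Big\rfloor\ge\frac{(n-1)(n-3)}4.\qedhere
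\]
\end{proof}

\begin{rem}
The proof uses $\beta_k\alpha_l=0$ both for $k<l$ and for $k>l$. The first case bounds $\rho$ and the second bounds $\rho^*$. One of these ranks alone says nothing about $d$. For example, the forms $\varphi_{ij}(u,v)=u_iv_j$ on $\R^{\mathcal I}\times\R^{\mathcal J}$ have $\rho=1$ and $d=|\mathcal I|\,|\mathcal J|$.
\end{rem}

\section{The Schur--Horn cone}
\label{sec:cone}

We now recognize $\delta$ as a slack function of the Schur--Horn cone. We write $\one_l$ for a vector whose first $l$ entries are $1$ and whose other entries are $0$.

\begin{thm}
\label{thm:cone}
For all $n\ge2$ we have
\[
\frac{(n-1)(n-3)}{12}\le\sxc(\SH_n)\le2n^2.
\]
\end{thm}
\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. For $Q\in\Gr_l$ the point $x_Q=(Q,\one_l)$ lies in $\SH_n$. For $P\in\Gr_k$ the function $\ell_P(X,y)=y_1+\dots+y_k-\tr(PX)$ has minimum $0$ on $\SH_n$ by \eqref{eq:kyfan}. We have $\ell_P(x_Q)=\delta(P,Q)$. By Lemma~\ref{lem:factorization} a lift of size $N$ therefore gives a factorization of $\delta$ on $\Gr_{[n-1]}$ of size $N$, and Theorem~\ref{thm:main} applies.
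\end{proof}

The same argument works if only some of the eigenvalue sums are bounded.

\begin{thm}
\label{thm:kyfan}
For $\varnothing\neq K\subset[n-1]$ let $E_K=\{(X,b)\in\Sym^n\times\R^K\colon s_k(X)\le b_k\text{ for all }k\in K\}$. Then
\[
\frac13\sum_{k\in K}\sqrt{(k-1)(n-k-1)}\le\sxc(E_K)\le(2n+1)|K|.
\]
\end{thm}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:bn}. For the lower bound apply Lemma~\ref{lem:factorization} to the points $(Q,(\min(k,\rk Q))_{k\in K})$ and the functions $b_{\rk P}-\tr(PX)$, where $P,Q\in\Gr_K$, and use Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
(i): If $K\subset[\epsilon n,(1-\epsilon)n]$ for a fixed $\epsilon>0$, then $\sxc(E_K)=\Theta(n|K|)$. So bounding several such eigenvalue sums of one matrix is, up to a constant factor, as expensive as treating them one by one.

(ii): The lower bounds carry over to the analogous sets of complex Hermitian matrices, since the real sets are linear sections of those. Allowing Hermitian matrix inequalities in the lift changes the size by a factor of at most $2$.
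\end{rem}

\section{Spectral polytopes}
\label{sec:polytopes}

Theorem~\ref{thm:cone} shows that every construction that goes through \eqref{eq:spectral} has quadratic size. This does not yet exclude smaller lifts that are tailored to each set $C$. In this section we rule these out.

\begin{thm}
\label{thm:polytope}
Let $n\ge9$.
\begin{enumerate}
\item There is a symmetric polytope $C\subset\R^n$ with fewer than $n/2$ orbits of vertices and a linear lift of size $O(n\log n)$ such that
\[
\sxc(\Lambda(C))\ge\frac{(n-4)(n-8)}{48}.
\]
\item The same lower bound holds for the unit ball of a unitarily invariant norm on $\R^{n\times n}$ whose restriction to diagonal matrices has a unit ball with a linear lift of size $O(n\log n)$.
\end{enumerate}
\end{thm}

Together with Corollary~\ref{cor:upper}, the largest possible value of $\sxc(\Lambda(C))-\sxc(C)$ is thus of order $n^2$. The linear lifts come from the following extension of Goemans' construction \cite{Go15}.

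\begin{prop}[{\cite{KP11}}]
\label{prop:sorting}
Let $L\subset\R^n_\downarrow$ be a polytope with a linear lift of size $r$. Then the convex hull of all permutations of points of $L$ has a linear lift of size $r+O(n\log n)$. If $L$ consists of non-negative vectors, the same holds for signed permutations.
\end{prop}

Let $m=\lfloor(n-1)/2\rfloor$ and $c=(m,m-1,\dots,1)\in\R^m$. In this section the vectors $\one_l$ have length $m$ and $\Gr_l$ consists of $m\times m$ matrices. For $k,l\in[m-1]$ define vectors in $\R^n$ by
\[
v_l=\big(m+\tfrac l2,\ c-\one_l,\ \one_l,\ 0\big),\qquad w_k=\big(2,\ \one_m+\one_k,\ \one_k,\ 0\big),
\]
where the last entry $0$ is present only if $n$ is even.

\begin{lem}
\label{lem:vectors}
All $v_l$ and $w_k$ are non-negative and lie in $\R^n_\downarrow$. The number $\gamma_k=\bil{w_k}{v_l}$ does not depend on $l$.
\end{lem}
\begin{proof}
The vector $c-\one_l$ is weakly decreasing with first entry $m-1$ and last entry $1$, and $\one_m+\one_k$ is weakly decreasing with entries $2$ and $1$. This gives the first claim. For the second we calculate
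\[
\bil{w_k}{v_l}=(2m+l)+\big(\bil{\one_m+\one_k}{c}-l-\min(k,l)\big)+\min(k,l)=2m+\bil{\one_m+\one_k}{c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
(1): Let $C$ be the convex hull of all permutations of $v_1,\dots,v_{m-1}$. The polytope $\conv(v_1,\dots,v_{m-1})$ is the image of a simplex with $m-1$ facets. So $C$ has a linear lift of size $O(n\log n)$ by Proposition~\ref{prop:sorting}. By Lemma~\ref{lem:vectors} and the rearrangement inequality, $\bil{w_k}{x}\le\gamma_k$ for all $x\in C$.

For $Q\in\Gr_l$ and $P\in\Gr_k$ consider the block diagonal matrices
\[
X_Q=\diag\big(m+\tfrac l2,\ c-\one_l\big)\oplus Q\oplus0,\qquad Y_P=\diag(2,\ \one_m+\one_k)\oplus P\oplus0.
\]
Then $\lambda(X_Q)=v_l$ and $\lambda(Y_P)=w_k$. In particular $X_Q\in\Lambda(C)$, and $\ell_P(X)=\gamma_k-\tr(Y_PX)$ is non-negative on $\Lambda(C)$ by \eqref{eq:kyfan}. Moreover,
\[
\ell_P(X_Q)=\gamma_k-\big(\bil{w_k}{v_l}-\min(k,l)+\tr(PQ)\big)=\delta(P,Q),
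\]
which is zero for $Q=P$. By Lemma~\ref{lem:factorization} and Theorem~\ref{thm:main}, applied with $m$ in place of $n$,
\[
\sxc(\Lambda(C))\ge\frac{(m-1)(m-3)}{12}\ge\frac{(n-4)(n-8)}{48}.
\]

(2): Let $C^\pm$ be the convex hull of all signed permutations of $v_1,\dots,v_{m-1}$. It is the unit ball of a symmetric gauge function, and it has a linear lift of size $O(n\log n)$ by Proposition~\ref{prop:sorting}. The matrices whose vector of singular values lies in $C^\pm$ form the unit ball $D$ of a unitarily invariant norm \cite[Chapter IV]{Bh97}. As all $v_l$ and $w_k$ are non-negative, we still have $\bil{w_k}{x}\le\gamma_k$ on $C^\pm$, and the singular values of $X_Q$ and $Y_P$ are $v_l$ and $w_k$. Hence $X_Q\in D$, and $\ell_P\ge0$ on $D$ by von Neumann's trace inequality. We conclude as in (1).
\end{proof}

\section{Schur--Horn orbitopes}
\label{sec:orbitopes}

We turn to a single fiber $\oo(y)$ of the Schur--Horn cone. It is cut out by the same inequalities as the cone, only with fixed right-hand sides. Nevertheless it has much smaller lifts.

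\begin{thm}
\label{thm:orbitope}
If $y\in\R^n_\downarrow$ has $r$ distinct entries, then $\sxc(\oo(y))\le10\,n\,r^{3/4}$. In particular, every Schur--Horn orbitope in $\Sym^n$ has a lift of size at most $10\,n^{7/4}$.
\end{thm}

Let $T\subset\R$ be the set of entries of $y$ and put $h=\lceil\sqrt r\,\rceil$. A matrix $X$ with $\lambda(X)=y$ has a spectral decomposition $X=\sum_{x\in T}xE_x$. For $t\in T$ we write
\[
H_t=\sum_{x>t}E_x,\qquad D_t=\sum_{x\in T}|x-t|\,E_x.
\]
We first express the slack as a weighted squared distance, and then factor the weights.

\begin{lem}
\label{lem:slack}
Let $\lambda(X)=y$, $P\in\Gr_k$ and $t=y_k$. Then
\[
y_1+\dots+y_k-\tr(PX)=\tr\big((P-H_t)D_t(P-H_t)\big).
\]
\end{lem}
\begin{proof}
Both $P$ and $H_t$ are projections and $H_t$ commutes with $D_t$. So the right-hand side equals $\tr(D_tH_t)+\tr(D_t(I-2H_t)P)$. We have $D_t(I-2H_t)=tI-X$, and $\tr(D_tH_t)=\sum_{i=1}^k(y_i-t)$ since $y_k=t$.
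\end{proof}

\begin{lem}
\label{lem:scalar}
There are vectors $\psi_t\in\R^{2h}$ and matrices $G_x\in\Sym^{2h}_+$ such that $\psi_t^TG_x\psi_t=|x-t|$ for all $x,t\in T$.
\end{lem}
\begin{proof}
Split $T$ into at most $h$ non-empty groups $T_a$, each consisting of at most $h$ consecutive elements. On each group we use the classical Euclidean embedding of the metric $\sqrt{|t-t'|}$. That is, if the group has the elements $\tau_1<\tau_2<\cdots$, we put
\[
\theta(\tau_j)=\sum_{i<j}\sqrt{\tau_{i+1}-\tau_i}\;e_i\in\R^h.
\]
Then $\norm{\theta(t)-\theta(t')}^2=|t-t'|$ whenever $t,t'$ lie in the same group. For $t\in T_a$ let $\psi_t=(\theta(t),e_a)\in\R^h\times\R^h$.

Given $x\in T$, let $x_a$ be the element of $T_a$ closest to $x$. Either $x_a=x$, or $x$ lies outside the interval spanned by $T_a$. In both cases $|x-t|=|t-x_a|+|x-x_a|$ for all $t\in T_a$. So we may take for $G_x$ the matrix of the psd quadratic form
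\[
(u,w)\mapsto\Big\lVert u-\sum_aw_a\theta(x_a)\Big\rVert^2+\sum_a|x-x_a|\,w_a^2.\qedhere
\]
\end{proof}

The last ingredient is to arrange a long vector as a rectangular matrix. This is the standard device by which the Euclidean ball in $\R^d$ gets a lift of size $O(\sqrt d)$, see \cite{FGPST22,LS26}.

\begin{proof}[Proof of Theorem~\ref{thm:orbitope}]
Let $p=\lceil r^{1/4}\rceil$, $q=\lceil n/p\rceil$ and $N=2hnp+rq$. From $h\le2r^{1/2}$, $p\le2r^{1/4}$ and $r\le n$ we get $N\le8nr^{3/4}+nr^{3/4}+r\le10nr^{3/4}$.

Let $Z\in\R^{n\times n}$ have columns $z_1,\dots,z_n$, and put $z_j=0$ for $n<j\le pq$. For $t\in T$ arrange the vectors $\psi_t\otimes z_j\in\R^{2hn}$ ($j\in[pq]$) in a fixed way as the blocks of a $p\times q$ array. The result is a matrix $\Phi_t(Z)$ of format $2hnp\times q$ which depends linearly on $Z$.

Let $\lambda(X)=y$. By Lemma~\ref{lem:scalar} the psd matrix $G=\sum_{x\in T}G_x\otimes E_x$ satisfies $(\psi_t\otimes z)^TG(\psi_t\otimes z)=z^TD_tz$ for all $z\in\R^n$. Summing over the columns of $Z$ gives
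\begin{equation}
\label{eq:reshape}
\tr\big(\Phi_t(Z)^T(I_p\otimes G)\,\Phi_t(Z)\big)=\tr(Z^TD_tZ).
\end{equation}
Enumerate $T=\{t_1,\dots,t_r\}$. For $P\in\Gr_k$ with $y_k=t_a$ we define the matrices
\[
R(X)=\begin{pmatrix}I_{2hnp}&-\Phi_{t_1}(H_{t_1})&\cdots&-\Phi_{t_r}(H_{t_r})\end{pmatrix},\qquad
S(P)=\begin{pmatrix}\Phi_{t_a}(P)\\ e_a\otimes I_q\end{pmatrix}
\]
of formats $2hnp\times N$ and $N\times q$, where $e_a\in\R^r$. Then $R(X)S(P)=\Phi_{t_a}(P-H_{t_a})$. The $N\times N$ matrices
\[
A(X)=R(X)^T(I_p\otimes G)R(X),\qquad B(P)=S(P)S(P)^T
\]
are psd. The first depends only on $X$ and the second only on $P$. By \eqref{eq:reshape} and Lemma~\ref{lem:slack}, the matrix $A=A(X)$ satisfies
\begin{equation}
\label{eq:lift}
\tr(B(P)A)=y_1+\dots+y_k-\tr(PX)\quad\text{for all }k\in[n-1],\ P\in\Gr_k.
\end{equation}

Now let $L\subset\Sym^n\times\Sym^N$ be the affine subspace of all pairs $(X,A)$ that satisfy \eqref{eq:lift} and $\tr X=\sum_iy_i$. The convex set $\{X\colon(X,A)\in L\text{ for some }A\succeq0\}$ has a lift of size $N$. It contains every matrix with spectrum $y$ and hence $\oo(y)$. Conversely, the left-hand side of \eqref{eq:lift} is non-negative for $A\succeq0$, so the set is contained in $\oo(y)$ by \eqref{eq:kyfan}.
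\end{proof}

\begin{rem}
The argument of Section~\ref{sec:flags} does not apply to $\oo(y)$ because the factor $A(X)$ may depend on the whole flag of eigenspaces of $X$. There is then no analogue of the relation $\partial_{is}\alpha_l=0$ used in Lemma~\ref{lem:second_order}.
\end{rem}

\section{Questions}

Our results suggest some further problems.

\begin{rem}
What is the order of $\sxc(\oo(y))$ if $y$ has $n$ distinct entries? We only know the linear lower bound coming from the dimension and the upper bound of Theorem~\ref{thm:orbitope}. The corresponding problem for the diagonal section, the permutahedron, is open as well. There the answer lies between $n$ and $O(n\log n)$, see \cite{Bh26}.
\end{rem}

\begin{rem}
Comparing the sum in Theorem~\ref{thm:main} with an integral gives $\sxc(\SH_n)\ge(\frac{\pi}{24}-o(1))n^2$. Does $\sxc(\SH_n)/n^2$ converge, and is the limit smaller than $2$? The two bounds in Theorem~\ref{thm:kyfan} also drift apart when all elements of $K$ are much smaller than $n$, and it would be good to know the right order in this range.
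\end{rem}

\begin{rem}
We differentiate exact identities, so our proof says nothing about approximations. Does the quadratic lower bound of Theorem~\ref{thm:polytope} persist for convex sets that approximate $\Lambda(C)$ up to an error which is inverse polynomial in $n$?
\end{rem}

\begin{thebibliography}{99}

\bibitem{BN01}
A.~Ben-Tal and A.~Nemirovski.
\newblock {\em Lectures on Modern Convex Optimization}.
\newblock SIAM, Philadelphia, 2001.

\bibitem{Bh26}
A.~Bhardwaj.
\newblock Rank-sensitive vertex bounds for semidefinite lifts.
\newblock arXiv:2610.04498, 2026.

\bibitem{Bh97}
R.~Bhatia.
\newblock {\em Matrix Analysis}.
\newblock Springer, New York, 1997.

\bibitem{CHLW14}
J.~Cadney, M.~Huber, N.~Linden, and A.~Winter.
\newblock Inequalities for the ranks of multipartite quantum states.
\newblock {\em Linear Algebra Appl.}, 452:153--171, 2014.

\bibitem{vdD98}
L.~van~den Dries.
\newblock {\em Tame Topology and O-minimal Structures}.
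\newblock Cambridge University Press, 1998.

\bibitem{FGPST22}
H.~Fawzi, J.~Gouveia, P.~A. Parrilo, J.~Saunderson, and R.~R. Thomas.
\newblock Lifting for simplicity: concise descriptions of convex sets.
\newblock {\em SIAM Rev.}, 64:866--918, 2022.

\bibitem{FS18}
H.~Fawzi and M.~Safey El~Din.
\newblock A lower bound on the positive semidefinite rank of convex bodies.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 2:126--139, 2018.

\bibitem{Go15}
M.~X. Goemans.
\newblock Smallest compact formulation for the permutahedron.
\newblock {\em Math. Program.}, 153:5--11, 2015.

\bibitem{GPT13}
J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas.
\newblock Lifts of convex sets and cone factorizations.
\newblock {\em Math. Oper. Res.}, 38:248--264, 2013.

\bibitem{KP11}
V.~Kaibel and K.~Pashkovich.
\newblock Constructing extended formulations from reflection relations.
\newblock In {\em Integer Programming and Combinatorial Optimization}, Lecture Notes in Comput. Sci. 6655, pages 287--300. Springer, 2011.

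\bibitem{LS26}
G.~Li and K.~Shu.
\newblock Bounds on the semidefinite programming complexity of the {E}uclidean ball.
\newblock arXiv:2609.21089, 2026.

\bibitem{SS20}
R.~Sanyal and J.~Saunderson.
\newblock Spectral polyhedra.
\newblock arXiv:2001.04361.

\bibitem{SSS11}
R.~Sanyal, F.~Sottile, and B.~Sturmfels.
\newblock Orbitopes.
\newblock {\em Mathematika}, 57:275--314, 2011.

\bibitem{SP15}
J.~Saunderson and P.~A. Parrilo.
\newblock Polynomial-sized semidefinite representations of derivative relaxations of spectrahedral cones.
\newblock {\em Math. Program.}, 153:309--331, 2015.

\bibitem{Sc18}
C.~Scheiderer.
\newblock Spectrahedral shadows.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 2:26--44, 2018.

\bibitem{SCSH23}
Z.~Song, L.~Chen, Y.~Sun, and M.~Hu.
\newblock A complete picture of the four-party linear inequalities in terms of the $0$-entropy.
\newblock {\em IEEE Trans. Inform. Theory}, 69, 2023. arXiv:2105.07679.

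\end{thebibliography}

\end{document}
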